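\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Counting blocked quadrilaterals in tight surface graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cruickshank, Kitson, Power and Shakir
that an irreducible $(2,2)$-tight torus graph has at most two quadrilateral
faces, and hence at most eight vertices. From the same three lemmas we also
derive the sharp bounds $2g$ and $12g-4$ for the orientable surface of genus
$g\geq 1$, and we prove their finiteness conjecture for general surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A family of embedded graphs can often be described by a few contraction moves
and a list of the members to which no move applies. Barnette and Edelson
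\cite{BE} proved that this list is finite for the triangulations of any closed
surface. Cruickshank, Kitson, Power and Shakir \cite{CKPS} studied the same
question for $(2,2)$-tight graphs. These are the graphs with $|E|=2|V|-2$ in
which no nonempty vertex set $X$ spans more than $2|X|-2$ edges. The moves
contract a face of degree two, three or four, and a tight surface graph is
irreducible when no such move preserves tightness.

The main theorem of \cite{CKPS} says that an irreducible torus graph has at
most two quadrilateral faces. This bounds the number of vertices by eight, and
a finite search then finds 116 irreducibles (see also \cite{Sh}; we do not
repeat that search). The proof in \cite{CKPS} analyses subgraphs that lie in
discs and annuli, shows that irreducibility passes to tight subgraphs, and sorts
the maximal obstructions to a quadrilateral contraction into ten types.

Our proof needs none of these steps. The two obstructions belonging to a
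quadrilateral split a tight set into two parts. On the torus, if the
obstructions are chosen to be minimal, all quadrilaterals split the \emph{same}
tight set. Given three quadrilaterals, we intersect one part from each
splitting. Sparsity allows the intersection at most two components, while the
topology forces at least three.

Related constructions have been obtained by Cruickshank and Schulze \cite{CS}
for other counts on the annulus, and Power \cite{Po} has proved finiteness
theorems for $(3,6)$-tight and $(3,3)$-tight graphs on all closed surfaces. We
know of no earlier bound for $(2,2)$-tight graphs in genus greater than one.

\subsection{Summary of results}

Section \ref{sec_background} fixes notation and Section \ref{sec_blocked}
contains three lemmas on quadrilaterals that cannot be contracted. They are
applied as follows.
\begin{itemize}
\item Theorem \ref{thm_torus} and Corollary \ref{cor_torus} give the main
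theorem of \cite{CKPS} and its corollary (Theorem 7.6 and Corollary 7.7 there).
The bound on non contractible quadrilaterals holds for every tight torus graph,
irreducible or not.
\item Section \ref{sec_genus} is a supplement and is not needed for the torus.
It gives sharp bounds for every orientable genus (Theorem \ref{thm_genus}) and
proves Conjecture 5.1 of \cite{CKPS} (Corollary \ref{cor_conj}).
\end{itemize}
We assume no result of \cite{CKPS}. However, blockers and their associated loops
are ideas from that paper, and we note further debts where they occur.

\section{Surface graphs and sparsity}
\label{sec_background}

Graphs are finite and may have parallel edges. For a graph $G=(V,E)$ and
$X\subset V$, let $G[X]$ be the induced subgraph and put
$\gamma(X)=2|X|-|E(G[X])|$. We call $G$ \emph{sparse} if $\gamma(X)\geq2$ for all
nonempty $X$. A set $X$ in a sparse graph is \emph{tight} if $\gamma(X)=2$, and
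the graph is \emph{tight} if $V$ is. Writing $e(X,Y)$ for the number of edges
between disjoint sets $X$ and $Y$, we have
\begin{equation}
\label{eq_submod}
\gamma(X\cup Y)+\gamma(X\cap Y)
=\gamma(X)+\gamma(Y)-e(X\setminus Y,\,Y\setminus X)
\end{equation}
for all $X,Y\subset V$. In a sparse graph this has two immediate consequences.
\begin{itemize}
\item[(S1)] If $X$ meets $Y$, then $\gamma(X\cup Y)$ and $\gamma(X\cap Y)$ are
both at most $\gamma(X)+\gamma(Y)-2$.
\item[(S2)] $G[X]$ has at most $\gamma(X)/2$ components.
\end{itemize}
A tight graph is connected and has no loop edge. It has no vertex $v$ of degree
one, since that would give $\gamma(V\setminus\{v\})=1$.

Unless we say otherwise, $\Sigma$ is a closed connected orientable surface and
$G$ is a tight graph embedded in $\Sigma$. The embedding need not be cellular.
Two embedded graphs are isomorphic if a homeomorphism of $\Sigma$ carries one to
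the other. The degree $|F|$ of a face $F$ is the total length of its boundary
walks. A face that is an open disc of degree $2$, $3$ or $4$ is a \emph{digon},
\emph{triangle} or \emph{quadrilateral} respectively, and $f_4$ is the number of
quadrilaterals.

The next lemma is the Euler count of \cite[Corollary 7.7]{CKPS}, arranged so
that non cellular embeddings need no separate treatment.

\begin{lem}
\label{lem_euler}
If $|V|\geq2$ and $G$ has no digons or triangles, then
$|V|\leq f_4+6-5\chi(\Sigma)$.
\end{lem}

\begin{proof}
Give each face the weight $w(F)=|F|-4\chi(F)$. Euler's formula
$\chi(\Sigma)=|V|-|E|+\sum_F\chi(F)$ shows that the total weight is
$4-4\chi(\Sigma)$. Quadrilaterals have weight zero. Any other face is a disc of
degree at least $5$ or has $\chi(F)\leq0$, and in both cases $|F|\leq5w(F)$.
Hence
\[
4|V|-4=\sum_F|F|\leq4f_4+5\bigl(4-4\chi(\Sigma)\bigr).\qedhere
\]
\end{proof}

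\section{Blocked quadrilaterals}
\label{sec_blocked}

\subsection{Contractions and blockers}
\label{subsec_blockers}

Let $Q$ be a quadrilateral with boundary walk
$v_1,e_1,v_2,e_2,v_3,e_3,v_4,e_4,v_1$ and vertex set $V(Q)$. The four edges are
distinct. Indeed, by orientability a repeated edge is traversed once in each
direction. This gives a vertex of degree one if the two occurrences are
consecutive, and a loop edge if they are not.

The \emph{contraction} of $Q$ at the pair $v_1,v_3$ is defined when
$v_1\neq v_3$. It identifies these vertices across $Q$ and deletes $e_1$ and
$e_3$. The contraction at $v_2,v_4$ is defined in the same way. We say that $Q$
is \emph{blocked} if neither pair can be contracted to give a sparse graph.
Following \cite{CKPS}, $G$ is \emph{irreducible} if it has no digons or
triangles and all its quadrilaterals are blocked.

A \emph{blocker} for $v_1,v_3$ is a set $A\subset V$ that contains these vertices
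and satisfies
\[
\gamma(A)\leq3-s,\qquad\text{where } s=|\{i\in\{2,4\}:v_i\in A\}|.
\]
Blockers for $v_2,v_4$ are defined symmetrically. If $v_1\neq v_3$, the
contraction sends a set $A\supset\{v_1,v_3\}$ to a set with count
$\gamma(A)-2+s$, and it does not affect sets that avoid $v_1$ and $v_3$. So it
destroys sparsity exactly when there is a blocker. If $v_1=v_3$, then $\{v_1\}$
is a blocker. Thus $Q$ is blocked if and only if both pairs have blockers.

For the rest of this section, $Q$ is blocked, $A$ is any blocker for $v_1,v_3$
and $B$ is any blocker for $v_2,v_4$. The first lemma is essentially
\cite[Lemma 4.8]{CKPS}. Here one inequality covers all cases, including the
degenerate ones.

\begin{lem}
\label{lem_pair}
The sets $A$ and $B$ are disjoint, $\gamma(A)=\gamma(B)=3$, the set $A\cup B$ is
tight, and $e_1,\dots,e_4$ are the only edges between $A$ and $B$. Moreover
$G[A]$ and $G[B]$ are connected and $v_1,\dots,v_4$ are distinct.
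\end{lem}

\begin{proof}
Let $s$ be as above and let $t$ be the corresponding number for $B$. By sparsity
$s,t\in\{0,1\}$. Exactly $(2-s)(2-t)$ edges of $Q$ join $A\setminus B$ to
$B\setminus A$, so \eqref{eq_submod} gives
\[
\gamma(A\cup B)+\gamma(A\cap B)\leq(3-s)+(3-t)-(2-s)(2-t)=3-(1-s)(1-t).
\]
If $A$ met $B$, the left side would be at least $4$. So $A\cap B=\emptyset$, and
hence $s=t=0$. The inequality now reads $\gamma(A\cup B)\leq2$, so it is an
equality. This forces $\gamma(A)=\gamma(B)=3$ and $e(A,B)=4$. Connectivity
follows from (S2). Finally, if two opposite vertices of $Q$ coincided they would
form a blocker with $\gamma=2$, which we have just excluded.
\end{proof}

The count in the next lemma also appears inside the proof of
\cite[Lemma 7.5]{CKPS}.

\begin{lem}
\label{lem_meet}
If a tight set $K$ meets both $A$ and $B$, then $V(Q)\subset K$, and $K\cap A$
and $K\cap B$ are again blockers.
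\end{lem}

\begin{proof}
By (S1) the set $K\cap(A\cup B)$ is tight. Its parts $K\cap A$ and $K\cap B$
each have $\gamma\geq2$, so at least two edges join them. These are edges of
$Q$, so $K$ contains at least three vertices of $Q$. If it contained exactly
three, $K$ would be a blocker with $\gamma=2$, contrary to Lemma \ref{lem_pair}.
So $V(Q)\subset K$. By (S1), both $K\cap A$ and $K\cap B$ have $\gamma\leq3$, so
they are blockers.
\end{proof}

\begin{lem}
\label{lem_side}
Let $R\neq Q$ be a blocked quadrilateral with an edge in $G[A\cup B]$. Then
$V(R)\subset A$ or $V(R)\subset B$.
\end{lem}

\begin{proof}
The tight set $A\cup B$ contains two consecutive vertices of $R$, so it meets
both members of a pair of blockers of $R$. By Lemma \ref{lem_meet},
$V(R)\subset A\cup B$. Suppose that $V(R)$ meets both $A$ and $B$. Then the
$4$-cycle bounding $R$ has at least two edges between $A$ and $B$, and these are
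edges of $Q$.

If $Q$ and $R$ shared two edges at some $v_i$, their two corners would fill a
neighbourhood of $v_i$, and $v_i$ would have degree two. But $v_i$ has a third
edge in the connected graph $G[A]$ or $G[B]$. So $Q$ and $R$ share exactly two
opposite edges, say $e_1$ and $e_3$. The other two edges of $R$ do not join $A$
to $B$, so the boundary of $R$ is $v_1v_2v_4v_3$. This walk agrees in direction
with the boundary walk of $Q$ on $e_1$ and disagrees on $e_3$. Thus
$Q\cup R\cup e_1\cup e_3$ contains a M\"obius band, which is impossible in an
orientable surface.
\end{proof}

\subsection{The loop of a blocker}

Draw the two diagonals of $Q$ so that they cross once. Choose a path from $v_1$
to $v_3$ in $G[A]$ and close it with the diagonal to obtain a simple loop
$\lambda(A)$ in $\Sigma$. Define $\lambda(B)$ likewise. (A blocker is always
understood to belong to a specified quadrilateral.) Since $A$ and $B$ are
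disjoint, these loops meet only where the diagonals cross, so their mod $2$
intersection number is $1$. In particular both are essential, and they are not
homotopic to each other. On the other hand, disjoint blockers of
\emph{different} quadrilaterals have disjoint loops.

\section{Irreducible graphs on the torus}
\label{sec_torus}

We need one standard fact about the torus (see \cite[Chapter 1]{FM} for
background): any $n\geq2$ pairwise disjoint essential simple loops are
homotopic, up to orientation, and they cut the torus into $n$ annuli. For
blockers $X$ and $Y$, write $X\parallel Y$ if $\lambda(X)$ and $\lambda(Y)$ are
homotopic up to orientation. This is an equivalence relation. It holds for
disjoint blockers of different quadrilaterals, and it fails for the blockers $A$
and $B$ of a single quadrilateral. The same observation underlies
\cite[Lemma 7.2]{CKPS}.

\begin{thm}
\label{thm_torus}
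A $(2,2)$-tight torus graph has at most two blocked quadrilaterals. In
particular, an irreducible one has at most two quadrilateral faces.
\end{thm}

\begin{proof}
Suppose that $Q_1,Q_2,Q_3$ are distinct blocked quadrilaterals. Let $A_i$ and
$B_i$ be blockers for the two pairs of opposite vertices of $Q_i$, each minimal
under inclusion. Throughout, $i$ and $j$ denote distinct indices.

\smallskip
\emph{Step 1: the set $A_i\cup B_i$ does not depend on $i$.}
The tight set $M_i=A_i\cup B_i$ meets $A_j$, as otherwise
$A_i\parallel A_j\parallel B_i$. Likewise it meets $B_j$. By Lemma
\ref{lem_meet}, $M_i\cap A_j$ and $M_i\cap B_j$ are blockers of $Q_j$, and
minimality gives $M_j\subset M_i$. So the three sets $M_i$ equal a single set
$M$.

\smallskip
\emph{Step 2: the blockers can be named so that $A_i\cap A_j=\emptyset$ and
$V(Q_j)\subset B_i$.}
By Lemma \ref{lem_side}, one of $A_i,B_i$ contains $V(Q_j)$. Let $X_{ij}$ be the
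other. The connected subgraph $G[X_{ij}]$ of $G[M]$ has no edge of $Q_j$, so it
lies wholly in $A_j$ or wholly in $B_j$. It contains two vertices of $Q_i$,
while $X_{ji}$ contains none. Therefore
\[
X_{ij}\cap X_{ji}=\emptyset.
\]
If $X_{12}\neq X_{13}$, these two sets partition $M$, so $X_{21}\subset X_{13}$
and $X_{31}\subset X_{12}$. Then $X_{21}$ and $X_{31}$ are disjoint, and
\[
X_{12}\parallel X_{21}\parallel X_{31}\parallel X_{13},
\]
which is impossible for the two blockers of $Q_1$. By symmetry, $X_{ij}$ depends
only on $i$, and we name it $A_i$.

\smallskip
\emph{Step 3: counting components.}
Let $W=B_1\cap B_2\cap B_3$. By Step 2, for each $i$ the set $W$ contains the
two vertices of $Q_i$ that lie in $B_i$. Two applications of (S1) give
$\gamma(W)\leq3+3+3-2-2=5$. So $G[W]$ has at most two components, by (S2).

However, the three loops $\lambda(A_i)$ are pairwise disjoint and avoid $G[W]$.
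They cut the torus into three annuli. Each annulus runs along one side of some
$\lambda(A_i)$, so it contains one of the two halves into which that loop cuts
$Q_i$. It therefore contains the vertex of $B_i$ at the tip of that half. Thus
$W$ meets all three annuli, and $G[W]$ has at least three components. This is a
contradiction.
\end{proof}

\begin{cor}
\label{cor_torus}
An irreducible $(2,2)$-tight torus graph has at most eight vertices. Up to
isomorphism there are only finitely many such torus graphs.
\end{cor}

\begin{proof}
Theorem \ref{thm_torus} and Lemma \ref{lem_euler} give $|V|\leq8$. So there are
finitely many underlying graphs. Each has finitely many embeddings up to
isomorphism, since an embedding is determined by its rotation system, the
grouping of its boundary walks into faces, and the genera of those faces.
\end{proof}

\section{Other surfaces}
\label{sec_genus}

In higher genus disjoint essential loops need not be homotopic. We show instead
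that one loop can be chosen from each blocked quadrilateral so that the chosen
loops are independent in homology. In this section we fix, for every blocked
quadrilateral, a pair of blockers that are \emph{maximal} under inclusion.

We use the theorem of Nash-Williams \cite{NW} in the following form: a graph is
$(2,2)$-tight if and only if its edges can be partitioned into two spanning
trees. Call such a partition a \emph{colouring}, and call the trees red and
blue. If the red and blue forests induced on $X$ have $r(X)$ and $b(X)$
components, then $\gamma(X)=r(X)+b(X)$. So a tight set is connected in both
colours. A blocker is connected in exactly one colour, which we call its colour.

\begin{lem}
\label{lem_colour}
There is a colouring in which every blocked quadrilateral has one red blocker
and one blue blocker.
\end{lem}

\begin{proof}
Let $Q$ have blockers $A$ and $B$. The red edges in $A\cup B$ form a tree, so
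$Q$ has $r(A)+r(B)-1$ red edges. Hence $A$ and $B$ differ in colour exactly when
$Q$ has two edges of each colour. Call $Q$ balanced in that case, and choose a
colouring with as many balanced blocked quadrilaterals as possible.

Suppose that $Q$ is not balanced, say with $A$ and $B$ both red. Each of $A$ and
$B$ has two blue components. The blue edges of $Q$ connect these four
components, so each component contains one vertex of $Q$. Exchange the colours
within $G[B]$, colour $e_1,e_3$ red, and colour $e_2,e_4$ blue. Now $e_1$ and
$e_3$ attach the two red components of $B$ to the red tree on $A$, while $e_2$
and $e_4$ attach the two blue components of $A$ to the blue tree on $B$. In each
colour we have replaced one tree on $A\cup B$ by another, so the result is a
colouring of $G$, and $Q$ is now balanced. By Lemma \ref{lem_side}, any other
blocked quadrilateral has had all or none of its edges changed. This
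contradicts the choice of colouring.
\end{proof}

Fix such a colouring. For a blocked quadrilateral $Q$, let $\alpha_Q$ be the
loop of its red blocker, formed with the red path, and let $\beta_Q$ be the loop
of its blue blocker, formed with the blue path. Paths in a tree are unique. So a
set containing $V(Q)$ contains all vertices of $\alpha_Q$ if it is connected in
red, and all vertices of $\beta_Q$ if it is connected in blue. Write $Q\to R$ if
$Q\neq R$ and $\alpha_Q$ meets $\beta_R$. In that case the two loops share a
vertex.

\begin{lem}
\label{lem_acyclic}
The relation $\to$ has no directed cycle.
\end{lem}

\begin{proof}
Suppose that $Q_1\to\dots\to Q_n\to Q_1$, with the $Q_i$ distinct. By (S1) there
is a smallest tight set $K_i$ containing $V(Q_i)$. We may assume that $K_1$ has
the greatest cardinality among these sets. Let $A$ and $B$ be the red and blue
blockers of $Q_1$. We show by induction that all vertices of $\alpha_{Q_i}$ lie
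in $A$. This is clear for $i=1$, and for $i=n$ it contradicts $Q_n\to Q_1$.

Let $i\geq2$. Since $Q_{i-1}\to Q_i$, the loop $\beta_{Q_i}$ has a vertex in
$A$, and this vertex belongs to $K_i$. If $K_i$ also meets $B$, then
$K_1\subset K_i$ by Lemma \ref{lem_meet}, so $K_i=K_1\subset A\cup B$. If not,
then $A\cup K_i$ is a blocker by (S1), so $K_i\subset A$ by maximality. In either
case Lemma \ref{lem_side} places $V(Q_i)$ in $A$ or in $B$. The second
alternative would put every vertex of $\beta_{Q_i}$ in $B$. So
$V(Q_i)\subset A$, and hence all vertices of $\alpha_{Q_i}$ lie in $A$.
\end{proof}

\begin{thm}
\label{thm_genus}
A $(2,2)$-tight graph in the closed orientable surface of genus $g$ has at most
$2g$ blocked quadrilaterals. For $g\geq1$, an irreducible one has at most
$12g-4$ vertices, and some irreducible attains both bounds.
\end{thm}

\begin{proof}
By Lemma \ref{lem_acyclic}, the blocked quadrilaterals can be ordered so that
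the matrix of mod $2$ intersection numbers $\alpha_Q\cdot\beta_R$ is triangular.
Its diagonal entries are $1$. So the classes of the loops $\alpha_Q$ are
independent in $H_1(\Sigma;\mathbb Z/2)$, which has dimension $2g$. The bound on
vertices follows from Lemma \ref{lem_euler}.

For sharpness we start from the graph $G^6_1$ of \cite{CKPS}. In
$\mathbb R^2/\mathbb Z^2$ take the vertices $x=(0,0)$, $y=(\frac12,0)$,
$a_\pm=(\frac14,\pm\frac14)$ and $b_\pm=(\frac34,\pm\frac14)$. Draw the squares
$xa_+ya_-$ and $yb_+xb_-$, and draw vertical edges $a_+a_-$ and $b_+b_-$ outside
them. The other two faces are discs of degree $6$. The graph is tight, being the
union of the paths $b_+xa_+a_-yb_-$ and $a_-xb_-b_+ya_+$. The set $\{a_+,a_-\}$
and its complement block the first square, and the second is blocked
symmetrically.

Join $g$ copies at a vertex, forming the connected sum of the tori at corners of
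faces other than the squares. This gives a cellular tight graph in genus $g$
with $2g$ blocked quadrilaterals, whose other faces have degree at least $6$. A
face of degree $m\geq6$ can be split into faces of degrees $5$ and $m-1$ by a new
vertex of degree two. This preserves tightness and all blockers. Repeat until
every face has degree $4$ or $5$. The result is irreducible and gives equality
in Lemma \ref{lem_euler}.
\end{proof}

Finally we allow $\Sigma$ to be non orientable and to have punctures and
boundary. Graphs are embedded in the interior, and a face that contains a
puncture or a boundary component is not an open disc.

\begin{cor}
\label{cor_conj}
Let $\Sigma$ be obtained from a compact connected surface by deleting finitely
many interior points. Up to isomorphism, $\Sigma$ carries only finitely many
irreducible $(2,2)$-tight graphs.
\end{cor}

\begin{proof}
By the classification of surfaces, a given graph has finitely many embeddings in
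$\Sigma$ up to isomorphism. The proof of Lemma \ref{lem_euler} applies to
$\Sigma$ unchanged, so it suffices to bound the number of blocked
quadrilaterals in a tight graph. They remain blocked when we fill the punctures
and cap the boundary, so we may take $\Sigma$ to be closed. By Theorem
\ref{thm_genus} we may also take it to be non orientable. Our proof of
homological independence used orientability in two places.

The first was to exclude a repeated edge on a quadrilateral $Q$. The one new
possibility is that two opposite edges coincide and have the same direction, so
that $v_1=v_3$ and $v_2=v_4$. Two vertices span at most two edges, so $Q$ then
occupies both sides of each of its edges. It is therefore the only face, and
there is nothing more to prove.

The second was the last sentence of the proof of Lemma \ref{lem_side}. The rest
of that proof shows that the lemma holds unless $Q$ and $R$ share two edges. A
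given quadrilateral shares two edges with at most two others. So a greedy
choice gives a family, containing at least a third of the blocked
quadrilaterals, within which Lemma \ref{lem_side} holds. Lemmas
\ref{lem_colour} and \ref{lem_acyclic} and the triangular matrix argument apply
to this family. Hence there are at most $3\dim H_1(\Sigma;\mathbb Z/2)$ blocked
quadrilaterals.
\end{proof}

\end{document}
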